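\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Cc}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\WF}{\mathrm{WF}_a}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\title{Quantitative support theorems for real-analytic Radon transforms.\\ Application to X-ray transforms with conjugate points}
\author{Claude}
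\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We determine the stability of the support theorems for real-analytic Radon transforms, from that of Boman and Quinto to the general one of Mazzucchelli, Salo and Tzou. Consider an analytic double fibration satisfying the Bolker condition, and a connected open family of submanifolds, one of which avoids the support of the unknown function. If this function is bounded in $H^s$, then its integrals over the family, known with error $\eps$, determine it with error $|\log\eps|^{-s}$ on every compact subset of the swept region. The rate is optimal as soon as one covector is invisible.

A more general version allows conjugate points. It gives the same rate for the weighted geodesic X-ray transform on every analytic non-trapping surface with strictly convex boundary. For the unweighted transform we prove a matching lower bound in the presence of conjugate points, which confirms an expectation of Koch, R\"uland and Salo.

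\tableofcontents

\section{Introduction and main results}

Let $R$ be a Radon transform: it integrates a function $f$ on a manifold $X$, against a weight, over the members $\Sigma_z$ of a family of submanifolds. A \emph{support theorem} for $R$ is an implication of the form
\begin{equation}\label{e:support}
\supp f\subset K_0,\qquad Rf(z)=0\ \text{ for } z\in\U\quad\Longrightarrow\quad f=0\ \text{ on } K,
\end{equation}
where $\U$ is the set of available measurements and $K_0,K$ are compact. This article is about the stability of~\eqref{e:support}. Given $s>0$, we look for the smallest nondecreasing function $\Phi$ such that
\begin{equation}\label{e:modulus}
\supp f\subset K_0,\qquad \|f\|_{H^s}\le1\quad\Longrightarrow\quad \|f\|_{L^2(K)}\le\Phi\big(\|Rf\|_{L^2(\U)}\big).
\end{equation}

The model for~\eqref{e:support} is Helgason's theorem on hyperplanes~\cite{Hel}, of which Strichartz gave a local form~\cite{Str}. Boman and Quinto proved it for all nowhere vanishing real-analytic weights~\cite{BQ87}, and Boman showed that it fails for some smooth positive ones~\cite{Bom}. The method of~\cite{BQ87} has two parts. The vanishing of $Rf$ near $z$ removes the conormals of $\Sigma_z$ from the analytic wave front set of $f$. By a theorem of H\"ormander and Kashiwara~\cite[Theorem~8.5.6]{Hor}, this set contains the exterior normals of $\supp f$. The support can therefore be stripped layer by layer. The method was carried over to line complexes~\cite{BQ93}, geodesics~\cite{SU,Kri} and light rays~\cite{Ste}, and then to all analytic double fibrations by Mazzucchelli, Salo and Tzou~\cite{MST}. See~\cite{Bus,HS} for later developments and~\cite{JR} for a survey.

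Much less is known about~\eqref{e:modulus}. When all covectors are visible and there are no conjugate points, ellipticity of the normal operator turns injectivity into a Lipschitz estimate in Sobolev norms~\cite{FSU}. For geodesics in dimension at least three, this is also true locally near a strictly convex boundary~\cite{UV}. Outside the elliptic situation, Caro, Dos Santos Ferreira and Ruiz~\cite{CDR} proved a logarithmic estimate for the unweighted transform over hyperplanes, near a point where a hyperplane touches the support. Andersson and Boman~\cite{AB} treated the local problem in the plane, with $f\in C^{0,\alpha}$ and weights that solve a certain first order equation. They obtained the rate $(\log|\log\eps|/|\log\eps|)^{\alpha}$ in $L^2$ and showed that H\"older stability fails. They also point to work of Bukhgeim on this local planar problem with an analytic weight, which we have not consulted. For the geodesic X-ray transform on a surface, conjugate points rule out Sobolev estimates~\cite{MSU} and H\"older stability~\cite{KRS}. Koch, R\"uland and Salo expect that for analytic metrics the stability is then at best logarithmic~\cite{KRS}. We know of no earlier stability estimate for the theorems of~\cite{BQ87,MST} in their generality.

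There are two obstacles. The microlocal regularity theorems behind~\eqref{e:support} are qualitative. Moreover, after one layer has been stripped, $f$ is only logarithmically small there, so that a direct iteration adds a logarithm at each step. For differential equations, John's local logarithmic estimate~\cite{John} was made global by Laurent and L\'eautaud~\cite{LL}, using Carleman estimates. No such estimate is available for a general Radon transform.

We prove that the analytic support theorems hold with $\Phi(\eps)\le C|\log\eps|^{-s}$, and that this is optimal in the presence of invisible covectors or of cancelling conjugate points. We state two concrete cases first, and the general results afterwards. Throughout, $H^s_{K_0}$ denotes the functions of $H^s$ supported in $K_0$, and weights are real valued.

\subsection{Planes and geodesics}

Let $1\le k\le n-1$. Let $a(\Sigma,x)$ be a nowhere vanishing real-analytic function of an affine $k$-plane $\Sigma\subset\R^n$ and a point $x\in\Sigma$, and set $Rf(\Sigma)=\int_\Sigma a(\Sigma,x)f(x)\,dx$.

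\begin{theorem}[Weighted $k$-plane transforms]\label{t:planes}
Let $K_0\subset\R^n$ be compact. Let $\U$ be a connected, relatively compact open set of $k$-planes, one of which is disjoint from $K_0$. For every compact $K\subset\bigcup_{\Sigma\in\U}\Sigma$ and every $s>0$, there is $C>0$ such that
\begin{equation}\label{e:log}
\|f\|_{L^2(K)}\le \frac{C\,\|f\|_{H^s}}{\Big[\log\Big(2+\frac{\|f\|_{H^s}}{\|Rf\|_{L^2(\U)}}\Big)\Big]^{s}},\qquad f\in H^s_{K_0}.
\end{equation}
Suppose also that, at some interior point $x$ of $K\cap K_0$, some nonzero vector is normal to no plane of $\overline\U$ through $x$. Then every $\Phi$ in~\eqref{e:modulus} satisfies $\Phi(\eps)\ge c|\log\eps|^{-s}$ for small $\eps$.
\end{theorem}

This covers the exterior, limited angle and local problems of tomography, with an arbitrary analytic weight.

Next, let $(M,g)$ be a compact connected real-analytic Riemannian surface with analytic, strictly convex boundary. Assume that it is non-trapping. Given a nowhere vanishing analytic function $a$ on the unit tangent bundle $SM$, set
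\[
I_af(\gamma)=\int a(\gamma(t),\dot\gamma(t))f(\gamma(t))\,dt
\]
for every maximal unit speed geodesic $\gamma$. This transform is injective by~\cite[Theorem~1.4]{MST}.

\begin{theorem}[Geodesic X-ray transform]\label{t:xray}
For every compact subset $K_0$ of the interior of $M$ and every $s>0$, the estimate~\eqref{e:log} holds with $K=K_0$, $R=I_a$ and $\U$ the set of all geodesics.

If $a=1$ and the interior of $K_0$ contains two points that are conjugate along a geodesic, then the smallest $\Phi$ in~\eqref{e:modulus} satisfies
\[
c\,|\log\eps|^{-s}\le\Phi(\eps)\le C\,|\log\eps|^{-s}\qquad\text{for small }\eps .
\]
\end{theorem}

No assumption is made on the number or the type of the conjugate points.

\subsection{Quantitative support theorems for analytic double fibrations}

\begin{definition}\label{d:radon}
Let $X,\G,Z$ be real-analytic manifolds without boundary, with $\dim\G\ge\dim X=n$. Let $p:Z\to\G$ and $q:Z\to X$ be analytic submersions such that $(p,q):Z\to\G\times X$ is a proper immersion and the fibers of $p$ have dimension $k$, where $1\le k\le n-1$. Let $a$ be a nowhere vanishing analytic density along these fibers. The associated \emph{analytic Radon transform} is
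\[
Rf(z)=\int_{p^{-1}(z)}(f\circ q)\,a,\qquad\text{and we set }\ \Sigma_z=q(p^{-1}(z)).
\]
Its canonical relation is
\[
\Cc=\big\{(w,\zeta,\xi):\ w\in Z,\ \zeta\in T^*_{p(w)}\G\setminus0,\ \xi\in T^*_{q(w)}X,\ p^*\zeta=q^*\xi\text{ at }w\big\},
\]
with projections $\pi_L(w,\zeta,\xi)=(p(w),\zeta)$ and $\pi_R(w,\zeta,\xi)=(q(w),\xi)$.
\end{definition}

The submanifolds $\Sigma_z$ may have self-intersections. The covectors $\pi_R(w,\zeta,\xi)$ with $p(w)=z$ are the nonzero \emph{conormals} of $\Sigma_z$.

\medskip\noindent\textbf{Setting.}
We fix a compact set $K_0\subset X$, a relatively compact open set $\U\subset\G$, and an open set $\omega\subset X$ on which $f$ itself is measured. The set $\omega$ may be empty. The size of the data is
\begin{equation}\label{e:data}
\Nn(f)=\|Rf\|_{L^2(\U)}+\|f\|_{L^2(\omega)} .
\end{equation}
We say that \emph{the logarithmic estimate holds on} a compact set $K$ if there is $\kappa>0$, and for each $s>0$ a constant $C$, such that
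\begin{equation}\label{e:main}
\|f\|_{L^2(K)}\le Ce^{\kappa\mu}\Nn(f)+C\mu^{-s}\|f\|_{H^s},\qquad \mu\ge1,\quad f\in H^s_{K_0}.
\end{equation}
Let $\mu=\frac1{2\kappa}\log(2+\|f\|_{H^s}/\Nn(f))$. If this number is large, insert it in~\eqref{e:main}. Otherwise use the trivial bound on $\|f\|_{L^2(K)}$. This gives~\eqref{e:log} with $\Nn(f)$ in place of $\|Rf\|_{L^2(\U)}$.

\begin{theorem}\label{t:bolker}
Assume that $\U$ is connected, that $\pi_L$ is an injective immersion on the part of $\Cc$ where $p(w)\in\U$ (the Bolker condition), and that $\Sigma_z\cap K_0\subset\omega$ for some $z\in\U$. Then the logarithmic estimate holds on every compact subset of $\bigcup_{z\in\U}\Sigma_z$.
\end{theorem}

The Bolker condition can be relaxed: conjugate points do no harm if they lie in layers that have already been stripped. Recall that $(x_0,\xi_0)$ is an \emph{exterior normal} of a closed set $F\ni x_0$ if there is a real $C^2$ function $\rho$ with $d\rho(x_0)=\xi_0\ne0$ and $\rho\le\rho(x_0)$ on $F$ near $x_0$. We say that it is \emph{detected} if it equals $\pi_R(c_0)$ for a point $c_0=(w_0,\zeta_0,\xi_0)\in\Cc$ such that
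\begin{itemize}
\item $p(w_0)\in\U$ and $d\pi_L$ is injective at $c_0$;
\item every other point $(w,\zeta_0,\xi)\in\Cc$ with the same image under $\pi_L$ satisfies $q(w)\notin F$.
\end{itemize}

\begin{theorem}\label{t:general}
In the above setting, there is a compact set $F\subset K_0\setminus\omega$, none of whose exterior normals is detected, such that the logarithmic estimate holds on every compact subset of $X\setminus F$.
\end{theorem}

The support of a function with $\Nn(f)=0$ has this same property, and that is all a layer stripping argument uses. Any such argument therefore applies to $F$ and yields~\eqref{e:main}. The constants are not explicit, and we do not estimate their growth as $K$ approaches $F$.

\begin{theorem}[Optimality]\label{t:optimal}
Let $O\subset X$ be open, and assume one of the following.
\begin{itemize}
\item[(a)] Some nonzero covector over $O$ is conormal to no $\Sigma_z$ with $z\in\overline\U$.
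\item[(b)] We have $\dim\G=\dim X$, the map $\pi_R$ is an injective immersion, and two distinct points of $\Cc$ with $q(w)\in O$ have the same image under $\pi_L$.
\end{itemize}
Then for all large $\lambda$ there is $f_\lambda\in C_0^\infty(O)$, supported in a fixed compact set, such that
\[
\|f_\lambda\|_{L^2}=1,\qquad\|f_\lambda\|_{H^s}\le C_s\lambda^s\ \ (s>0),\qquad\|Rf_\lambda\|_{L^2(\U)}\le e^{-c\lambda}.
\]
In particular, if $O\subset K\cap K_0$, every $\Phi$ in~\eqref{e:modulus} satisfies $\Phi(\eps)\ge c'|\log\eps|^{-s}$ for small $\eps$.
\end{theorem}

The last assertion follows by testing~\eqref{e:modulus} on $f_\lambda/(C_s\lambda^s)$ with $\lambda=|\log\eps|/c$.

\subsection{Idea of the proof}

\subsubsection{Replacing the support and the wave front set}
We call a covector \emph{controlled} if, near it, the Gaussian wave packet transform of $f$ at scale $\lambda$ is bounded by $e^{C\lambda}\Nn(f)+e^{-c\lambda}\|f\|$, for all $f$ and $\lambda$. Zero covectors are allowed, and for them this is a low frequency estimate. Propagating low frequency estimates, and discarding high frequencies only at the end, is a technique of Laurent and L\'eautaud~\cite{LL}, who attribute a first version to Tataru. Let $W$ be the set of uncontrolled covectors and $F$ its projection to $X$. We show that $(F,W)$ obeys the same rules as the support and the analytic wave front set of a function with vanishing data.

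\subsubsection{From qualitative theorems to estimates}
If a covector is not controlled, a sequence $(\lambda_j,f_j)$ of counterexamples can be assembled into one function $\sum_j2^{-j}e^{i\lambda_jt}f_j(x)$ of one more variable, which has an analytic singularity there. The transform $R$, acting with $t$ as a parameter, is again an analytic Radon transform. The qualitative theorem of~\cite{MST} thus restricts $W$, and we never need to enter its proof. Adding a variable is the classical way to pass from semiclassical to homogeneous wave front sets.

\subsubsection{Crossing a hypersurface}
We prove that $W$ contains the exterior normals of $F$, for an arbitrary seminorm $\Nn$. The last step is the subharmonic function argument used for Kashiwara's watermelon theorem~\cite{Sjo}, \cite[Section~9.6]{Hor}, which was quantified in~\cite{CDR} for functions vanishing on a half-space. Here nothing vanishes. We factor the Gaussian through a much narrower one, after which the contribution of the controlled region is smaller than any prescribed exponential. In terms of the added variable, the statement is akin to Bony's microlocal Holmgren theorem~\cite{Bony}.

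\subsubsection{Lower bounds}
Case (a) of Theorem~\ref{t:optimal} uses a single wave packet. In case (b), two regions of phase space are mapped onto one region of the same volume as each of them. Counting dimensions then produces a function whose transform is exponentially small. This is in the spirit of the entropy arguments of~\cite{KRS}.

\section{Preliminaries}

\subsection{Notation}
Lebesgue and Sobolev norms on manifolds are defined by fixed smooth densities and charts. We write $L^2_{K_0}$ for the $L^2$ functions supported in $K_0$, and $\|f\|$ for the $L^2$ norm. All charts are analytic. Positive constants $C,c$ may change from line to line and never depend on $f$ or $\lambda$. By the Cauchy--Schwarz inequality and properness, $R$ is bounded from $L^2_{K_0}$ to $L^2_{\rm loc}(\G)$.

\subsection{Gaussian regularization and analytic singularities}
For $\lambda>0$ and $v$ a function on $\R^n$, set
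\[
G_\lambda v=e^{-|D|^2/2\lambda}v,\qquad
T_\lambda v(x,\xi)=\Big(\frac\lambda{2\pi}\Big)^{n/2}\int e^{i\lambda(x-y)\cdot\xi-\lambda|x-y|^2/2}v(y)\,dy .
\]
The function $G_\lambda v$ extends to an entire function on $\C^n$, and
\begin{gather}
G_\lambda v(x-i\xi)=e^{\lambda|\xi|^2/2}\,T_\lambda v(x,\xi),\label{e:GT}\\
|T_\lambda v(x,\xi)|\le G_\lambda|v|(x)\le\lambda^{n/2}e^{-\lambda\dist(x,\supp v)^2/2}\|v\|_{L^1},\label{e:trivial}\\
T_\lambda(e^{i\eta\cdot y})(x,\xi)=e^{i\eta\cdot x}e^{-|\eta-\lambda\xi|^2/2\lambda}.\label{e:plane}
\end{gather}

We use the following standard facts on the analytic wave front set $\WF$.
\begin{itemize}
\item[(W1)] Let $v$ have compact support and $\xi_0\ne0$. Then $(x_0,\xi_0)\notin\WF(v)$ if and only if $|T_\lambda v|\le Ce^{-c\lambda}$ for $\lambda\ge1$ on a fixed neighborhood of $(x_0,\xi_0)$. See~\cite{Sjo} and~\cite[Theorem~9.6.3]{Hor}.
\item[(W2)] The set $\WF(v)$ is conic and is not enlarged by multiplication by an analytic function. If $q$ is an analytic submersion, then $\WF(v\circ q)\subset q^*\WF(v)$. See~\cite[Theorem~8.5.1]{Hor}.
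\item[(W3)] Let $p$ be an analytic submersion which is proper on the support of a fiber density $v$, and let $p_*v$ be the integral along the fibers. If $(z,\zeta)\in\WF(p_*v)$, then $(w,p^*\zeta)\in\WF(v)$ for some $w\in p^{-1}(z)$. See~\cite[Theorems~8.5.4 and 8.5.4$'$]{Hor}; on manifolds, one first embeds the total space analytically in a Euclidean space.
\end{itemize}

The only result on Radon transforms that we need is the following one. Another proof of it is given in~\cite{HS}.

\begin{theorem}[{\cite[Theorem~1.2]{MST}}]\label{t:MST}
In Definition~\ref{d:radon}, assume that $(p,q)$ is an embedding and that $X,\G,Z$ are oriented. Let $c_0\in\Cc$ be the only preimage of $\pi_L(c_0)$, and assume that $d\pi_L$ is injective at $c_0$. Then, for every compactly supported distribution $f$ on $X$,
\[
\pi_L(c_0)\notin\WF(Rf)\quad\Longrightarrow\quad\pi_R(c_0)\notin\WF(f).
\]
\end{theorem}

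\subsection{Controlled covectors}\label{s:controlled}
From here to the end of Section~\ref{s:lowfreq}, $\Nn$ is \emph{any} seminorm on $L^2_{K_0}$.

\begin{definition}\label{d:controlled}
Let $(x_0,\xi_0)\in T^*X$, where $\xi_0=0$ is allowed. Choose a chart around $x_0$ and a smooth cutoff $\chi$, compactly supported in the chart and equal to $1$ near $x_0$. We say that $(x_0,\xi_0)$ is \emph{controlled} if there are a neighborhood $V$ of $(x_0,\xi_0)$ and $C,c>0$ such that
\begin{equation}\label{e:controlled}
|T_\lambda(\chi f)|\le Ce^{C\lambda}\Nn(f)+Ce^{-c\lambda}\|f\|\quad\text{on }V,\qquad\text{for all }\lambda\ge1,\ f\in L^2_{K_0}.
\end{equation}
We denote by $W$ the set of covectors that are not controlled, and by $F$ its projection to $X$.
\end{definition}

A sequence $(\lambda_j,f_j)_{j\ge1}$ in $(0,\infty)\times L^2_{K_0}$ is called \emph{negligible} if $\lambda_{j+1}\ge4\lambda_j$, the norms $\|f_j\|$ are bounded, and $\Nn(f_j)=O(e^{-A\lambda_j})$ for every $A>0$. Its \emph{lift} is
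\[
u(t,x)=\sum_{j\ge1}2^{-j}e^{i\lambda_jt}f_j(x),\qquad(t,x)\in\R\times X .
\]
Covectors on $\R\times X$ are written $(t,x;\tau,\xi)$.

\begin{lemma}\label{l:lift}
The covector $(x_0,\xi_0)$ is controlled if and only if $(0,x_0;1,\xi_0)\notin\WF(u)$ for the lift $u$ of every negligible sequence. In particular, Definition~\ref{d:controlled} does not depend on the chart or on the cutoff.
\end{lemma}

\begin{proof}
A cutoff in $t$, equal to $1$ near $0$, changes $T_\lambda(\chi u)$ by $O(e^{-c\lambda})$ for $t$ near $0$. So (W1) applies to $\chi u$. By~\eqref{e:plane},
\begin{equation}\label{e:Tlift}
T_\lambda(\chi u)(t,x;\tau,\xi)=\sum_j2^{-j}e^{i\lambda_jt}e^{-(\lambda_j-\lambda\tau)^2/2\lambda}\,T_\lambda(\chi f_j)(x,\xi).
\end{equation}

Assume~\eqref{e:controlled}, and let $(x,\xi)\in V$ and $|\tau-1|\le1/4$. If $\lambda_j<\lambda/2$, the Gaussian factor in~\eqref{e:Tlift} is at most $e^{-\lambda/32}$, and $|T_\lambda(\chi f_j)|\le C\lambda^{n/2}$ by~\eqref{e:trivial}. If $\lambda_j\ge\lambda/2$, then $\Nn(f_j)\le C_Ae^{-A\lambda/2}$ for every $A$, so~\eqref{e:controlled} gives $|T_\lambda(\chi f_j)|\le Ce^{-c\lambda}$ uniformly in $j$. The sum is therefore exponentially small, and $(0,x_0;1,\xi_0)\notin\WF(u)$.

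Assume now that~\eqref{e:controlled} fails for all $V,C,c$. For each $j$ and each $A_j\ge j$, there are a point $(x_j,\xi_j)$ within $1/j$ of $(x_0,\xi_0)$, a number $\lambda_j\ge1$ and a function $f_j$ with $\|f_j\|=1$ such that
\[
A_je^{A_j\lambda_j}\Nn(f_j)+A_je^{-\lambda_j/j}<|T_{\lambda_j}(\chi f_j)(x_j,\xi_j)|\le C\lambda_j^{n/2}.
\]
In particular $A_j<C\lambda_j^{n/2}e^{\lambda_j}$. Choosing the $A_j$ successively large enough, we obtain $\lambda_j\ge4\lambda_{j-1}$. Since also $\Nn(f_j)\le C\lambda_j^{n/2}e^{-j\lambda_j}$, the sequence is negligible.

Evaluate~\eqref{e:Tlift} at $(0,x_j;1,\xi_j)$ with $\lambda=\lambda_j$. As $\lambda_j\ge4^{j-1}$, the $j$-th term has modulus at least $\frac12\lambda_j^{-1/2}e^{-\lambda_j/j}$. For $l\ne j$ we have $|\lambda_l-\lambda_j|\ge3\lambda_j/4$, so the other terms add up to $O(\lambda_j^{n/2}e^{-\lambda_j/4})$. The sum is not $O(e^{-c\lambda_j})$ for any $c>0$. Hence $(0,x_0;1,\xi_0)\in\WF(u)$.
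\end{proof}

\begin{lemma}\label{l:conic}
The set $W$ is closed and conic, and $F=\{x:(x,0)\in W\}$. In particular $F$ is a compact subset of $K_0$.
\end{lemma}

\begin{proof}
Being controlled is an open condition, and it holds trivially over $X\setminus K_0$. If $(\lambda_j,f_j)$ is negligible with lift $u$, and $r>0$, then $(r\lambda_j,f_j)$ is negligible with lift $u(rt,x)$. If $(0,x;1,\xi)\in\WF(u)$, the wave front set of the new lift contains $(0,x;r,\xi)$, and hence $(0,x;1,\xi/r)$. By Lemma~\ref{l:lift}, $W$ is conic. Letting $r\to\infty$ shows that $(x,\xi)\in W$ implies $(x,0)\in W$.
\end{proof}

\section{The local estimate}

The next theorem is the quantitative counterpart of the theorem of H\"ormander and Kashiwara. It makes no assumption on $\Nn$.

\begin{theorem}\label{t:local}
If $(x_0,\xi_0)$ is an exterior normal of $F$, then $(x_0,\pm\xi_0)\in W$.
\end{theorem}

We assume that one of these two covectors is controlled, and prove that $(x_0,0)$ is controlled. By Lemma~\ref{l:conic}, this contradicts $x_0\in F$.

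\subsection{Step 1: Geometric setting}
Take a chart with $x_0=0$, and put $\nu=\xi_0/|\xi_0|$. For small $r\in(0,1]$, the open ball $B(r\nu,r)$ is disjoint from $F$. Indeed, its points satisfy $|y|^2<2r\,\nu\cdot y$, so Taylor's formula gives $\rho(y)>\rho(0)$ for the function $\rho$ defining the exterior normal. Fix a cutoff $\chi$ equal to $1$ near $\overline B(0,2r)$, and write
\[
v=\chi f,\qquad d(x)=\max(r-|x-r\nu|,0).
\]
Since $W$ is conic, $(0,\sigma\nu)$ is controlled for one sign $\sigma\in\{\pm1\}$. Thus there are $b\in(0,1/2)$ and $c_0>0$ such that
\begin{equation}\label{e:visible}
|T_\lambda v(x,\xi)|\le Ce^{-c_0\lambda}\big(\|f\|+e^{C\lambda}\Nn(f)\big),\qquad|x|\le2b,\quad|\xi-\sigma\nu|\le2b,\quad\lambda\ge1 .
\end{equation}

\subsection{Step 2: Regularizing twice}
We show that $G_\lambda v$ obeys almost the bound that it would obey if $v$ vanished in $B(r\nu,r)$.

\begin{lemma}\label{l:twice}
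For every $\eta\in(0,r)$ there is $A>0$ such that, for $x\in\R^n$, $|\xi|\le3$ and $\lambda\ge1$,
\[
|G_\lambda v(x-i\xi)|\le A\big(\|f\|+e^{A\lambda}\Nn(f)\big)\exp\Big[\lambda\Big(\frac{|\xi|^2}2-\frac{d(x)^2}2+3\eta\Big)\Big].
\]
\end{lemma}

\begin{proof}
The closed ball $B'=\overline B(r\nu,r-\eta)$ does not meet $F$. By~\eqref{e:controlled} at $\xi=0$ and compactness,
\[
\sup_{B'}|G_\Lambda v|\le Ce^{C\Lambda}\Nn(f)+Ce^{-c\Lambda}\|f\|,\qquad\Lambda\ge1,
\]
with constants depending on $\eta$. Fix $N\ge2$ so large that $cN\ge1/2$ and $9/(2N-2)\le\eta$. Put $\Lambda=N\lambda$ and $\lambda'=N\lambda/(N-1)$, so that $1/\lambda=1/\lambda'+1/\Lambda$. Then $G_\lambda v=G_{\lambda'}h$ on $\C^n$, where $h=G_\Lambda v$. By~\eqref{e:GT} and~\eqref{e:trivial},
\[
|G_\lambda v(x-i\xi)|\le e^{\lambda'|\xi|^2/2}\,G_{\lambda'}|h|(x)\le e^{\lambda(|\xi|^2/2+\eta)}\,G_{\lambda'}|h|(x).
\]
We split $h$ along $B'$. Since $d\le1$, the part in $B'$ contributes to $G_{\lambda'}|h|(x)$ at most
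\[
\sup_{B'}|h|\le Ce^{CN\lambda}\Nn(f)+Ce^{-\lambda/2}\|f\|\le C\big(\|f\|+e^{(CN+1)\lambda}\Nn(f)\big)e^{-\lambda d(x)^2/2}.
\]
For $y\notin B'$ we have $|x-y|\ge d(x)-\eta$, and hence $|x-y|^2\ge d(x)^2-2\eta$. Also $\|h\|_{L^1}\le\|v\|_{L^1}\le C\|f\|$. By~\eqref{e:trivial}, the remaining part contributes at most
\[
C\lambda^{n/2}e^{-\lambda(d(x)^2/2-\eta)}\|f\|\le Ce^{-\lambda(d(x)^2/2-2\eta)}\|f\| .\qedhere
\]
\end{proof}

\subsection{Step 3: The maximum principle}
Consider in $\C$ the rectangle $Q=\{0<\Re\theta<r,\ |\Im\theta|<2\}$ and the segment $J=\{it:|t+\sigma|\le b\}$ of its boundary. Let $H$ be harmonic in $Q$ and continuous on $\overline Q$, with boundary values in $[0,1]$ that vanish outside $J$ but not identically. Then $H>0$ in $Q$ and $H(0)=0$. By Hopf's lemma, there is $c_1>0$ such that $H(\eps)\ge c_1\eps$ for small $\eps>0$. Fix such an $\eps<\min(b,r,c_0c_1)$, and then set
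\[
\eta=\min(\eps,\,c_0c_1\eps/28).
\]
The constants $c_0$ and $c_1$ do not depend on $\eta$. Let $A$ be given by Lemma~\ref{l:twice}, and increase it so that it exceeds the constant $C$ in~\eqref{e:visible}. For $f\ne0$ and $\lambda\ge1$, put $E=A(\|f\|+e^{A\lambda}\Nn(f))$.

Let $y\in\C^n$ with $|y|\le\eta$. The function
\[
\ell(\theta)=\frac1\lambda\log\frac{|G_\lambda v(y+\theta\nu)|}E+\frac12\Re(\theta^2)
\]
is subharmonic on $\C$, or identically $-\infty$. For $\theta=\theta_1+i\theta_2\in\overline Q-\eps$, write $y+\theta\nu=x-i\xi$, so that $x=\Re y+\theta_1\nu$ and $\xi=-\Im y-\theta_2\nu$. With $\theta_1^+=\max(\theta_1,0)$, we have $d(\theta_1\nu)=\theta_1^+$. Therefore
\[
|\xi|\le3,\qquad\frac{|\xi|^2}2\le\frac{\theta_2^2}2+3\eta,\qquad\frac{d(x)^2}2\ge\frac{(\theta_1^+)^2}2-\eta .
\]
Lemma~\ref{l:twice} gives
\[
\ell(\theta)\le\frac{\theta_1^2-(\theta_1^+)^2}2+7\eta\le\frac{\eps^2}2+7\eta\qquad\text{on }\overline Q-\eps .
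\]
On $J-\eps$ we have $|x|\le2b$ and $|\xi-\sigma\nu|\le2b$. There, \eqref{e:visible} and~\eqref{e:GT} give the better bound $\ell(\theta)\le\eps^2/2+3\eta-c_0$. It follows that
\[
\ell(\theta)+c_0H(\theta+\eps)\le\frac{\eps^2}2+7\eta
\]
on the boundary of $Q-\eps$, and hence inside. At $\theta=0$ we obtain
\[
\ell(0)\le\frac{\eps^2}2+7\eta-c_0c_1\eps\le-\frac{c_0c_1\eps}4 .
\]
In other words, $|G_\lambda v(y)|\le Ee^{-c_0c_1\eps\lambda/4}$ for all complex $y$ with $|y|\le\eta$. By~\eqref{e:GT}, the same bound holds for $T_\lambda v$ on a neighborhood of $(0,0)$. This is~\eqref{e:controlled}, and Theorem~\ref{t:local} is proved.\qed

\section{Global estimates}

\subsection{From low frequencies to the logarithmic estimate}\label{s:lowfreq}

\begin{proposition}\label{p:log}
The estimate~\eqref{e:main} holds on every compact set $K\subset X\setminus F$.
\end{proposition}

\begin{proof}
By compactness it is enough to prove it near one point $x_0\notin F$. In a chart, choose $\beta>0$ such that $\chi=1$ on $B=B(x_0,\beta)$ and~\eqref{e:controlled} holds on $B\times B(0,\beta)$. We use a regularized frequency cutoff of the kind employed in~\cite{LL}, namely $m_\lambda=G_\lambda\mathbf 1_{B(0,\beta)}$. By~\eqref{e:plane}, with $v=\chi f$,
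\[
m_\lambda(D/\lambda)v(x)=\Big(\frac\lambda{2\pi}\Big)^{n/2}\int_{|\xi|<\beta}T_\lambda v(x,\xi)\,d\xi .
\]
Hence $\|m_\lambda(D/\lambda)v\|_{L^2(B)}\le Ce^{\kappa\lambda}\Nn(f)+Ce^{-c\lambda}\|f\|$ for some $\kappa>0$.

On the other hand $0\le m_\lambda\le1$, and $1-m_\lambda\le Ce^{-c\lambda}$ on $B(0,\beta/2)$. This gives $|1-m_\lambda(\eta/\lambda)|\le C\lambda^{-s}(1+|\eta|)^s$ for all $\eta\in\R^n$, and so
\[
\|v-m_\lambda(D/\lambda)v\|_{L^2}\le C\lambda^{-s}\|f\|_{H^s}.
\]
Adding the two bounds with $\lambda=\mu$ gives~\eqref{e:main} on $B$.
\end{proof}

\subsection{Covectors controlled by a Radon transform}
From now on, $\Nn$ is given by~\eqref{e:data}.

\begin{proposition}\label{p:radon}
Let $c_0=(w_0,\zeta_0,\xi_0)\in\Cc$ be such that $z_0=p(w_0)\in\U$ and $d\pi_L$ is injective at $c_0$. Assume that $\pi_R(c)\notin W$ for every $c\ne c_0$ with $\pi_L(c)=\pi_L(c_0)$. Then $\pi_R(c_0)\notin W$.
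\end{proposition}

\begin{proof}
Put $x_0=q(w_0)$, and let $u$ be the lift of a negligible sequence $(\lambda_j,f_j)$. By Lemma~\ref{l:lift}, we must show that $(0,x_0;1,\xi_0)\notin\WF(u)$. A tilde over a map or an operator will mean that it acts with $t$ as a parameter. For instance, $\tilde p(t,w)=(t,p(w))$.

\medskip\noindent\emph{The data.}
Let $\chi_1\in C_0^\infty(\U)$ equal $1$ near $z_0$. The sequence $(\lambda_j,\chi_1Rf_j)$ is negligible on $\G$ for the seminorm $\|\cdot\|_{L^2}$, and its lift is $\chi_1\tilde Ru$. For this seminorm every covector is controlled, by~\eqref{e:trivial}. Lemma~\ref{l:lift}, applied on $\G$, gives
\begin{equation}\label{e:datareg}
(0,z_0;1,\zeta_0)\notin\WF(\tilde Ru).
\end{equation}

\noindent\emph{Isolating one branch.}
The map $\pi_L$ is injective near $c_0$. Moreover, at a point $(w,\zeta_0,\xi)\in\Cc$, the covector $\xi$ is determined by $w$ and depends continuously on it. Hence $c_0$ is the only point of $\pi_L^{-1}(z_0,\zeta_0)$ with $w$ close to $w_0$. We choose open neighborhoods $Z_0$ of $w_0$, $\G_0$ of $z_0$ and $X_0$ of $x_0$, all contained in charts, such that this uniqueness holds for $w\in Z_0$ and $(p,q)$ embeds $Z_0$ as a closed submanifold of $\G_0\times X_0$. Let $R_0$ be the Radon transform defined by $Z_0$.

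Take $\chi\in C_0^\infty(X_0)$ equal to $1$ near $x_0$. Define $\chi_Z$ on $p^{-1}(\G_0)$ as $\chi\circ q$ on $Z_0$ and $0$ elsewhere. Since the embedding is closed, $Z_0\cap q^{-1}(\supp\chi)$ is closed in $p^{-1}(\G_0)$. So $\chi_Z$ is smooth and vanishes near every point outside $Z_0$. On $\R\times\G_0$,
\[
\tilde Ru=\tilde R_0(\chi u)+\tilde p_*v,\qquad v=(1-\chi_Z)\,(u\circ\tilde q)\,a .
\]
We claim that $(0,z_0;1,\zeta_0)\notin\WF(\tilde p_*v)$. Otherwise, by (W3), there is $w\in p^{-1}(z_0)$ with $(0,w;1,p^*\zeta_0)\in\WF(v)$.
\begin{itemize}
\item If $w\in Z_0$, then near $w$ the density $v$ is $a$ times the pullback of $(1-\chi)u$. By (W2), $p^*\zeta_0=q^*\xi$ for some $\xi$, that is, $(w,\zeta_0,\xi)\in\Cc$. This forces $w=w_0$, near which $v$ vanishes.
\item If $w\notin Z_0$, then $v=(u\circ\tilde q)\,a$ near $w$. By (W2), there is $c=(w,\zeta_0,\xi)\in\Cc$ with $(0,q(w);1,\xi)\in\WF(u)$. By Lemma~\ref{l:lift}, $\pi_R(c)\in W$, although $c\ne c_0$.
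\end{itemize}
Both cases are impossible. Together with~\eqref{e:datareg}, the claim gives
\[
(0,z_0;1,\zeta_0)\notin\WF(\tilde R_0(\chi u)).
\]

\noindent\emph{Conclusion.}
The operator $\tilde R_0$ is the analytic Radon transform associated with $\R\times Z_0$, $\R\times\G_0$ and $\R\times X_0$, and it satisfies the geometric assumptions of Theorem~\ref{t:MST}. Over $\{\zeta\ne0\}$, its canonical relation is the product of the diagonal of $T^*\R$ with the canonical relation of $R_0$. The assumptions on the left projection therefore hold at the point $((t,\tau),c_0)$ with $(t,\tau)=(0,1)$. We apply Theorem~\ref{t:MST} to $\chi u$, multiplied by a cutoff in $t$ equal to $1$ near $0$. This cutoff commutes with $\tilde R_0$. We obtain $(0,x_0;1,\xi_0)\notin\WF(u)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:general} and~\ref{t:bolker}}

\begin{proof}[Proof of Theorem~\ref{t:general}]
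Take the set $F$ of Definition~\ref{d:controlled}. Covectors over $\omega$ are controlled by~\eqref{e:trivial}, so $F\subset K_0\setminus\omega$. Proposition~\ref{p:log} gives the estimate on compact subsets of $X\setminus F$. Since $W$ lies over $F$, a detected exterior normal of $F$ would be controlled by Proposition~\ref{p:radon}. This is excluded by Theorem~\ref{t:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bolker}]
The argument is a version, in any codimension, of the deformation argument of~\cite{BQ87}. Let $F$ be given by Theorem~\ref{t:general}, and set
\[
F'=p(q^{-1}(F))=\{z\in\G:\Sigma_z\cap F\ne\emptyset\}.
\]
This set is closed by properness, and it does not contain $\U$ by assumption. It is enough to show that $F'\cap\U=\emptyset$.

If not, $F'$ has a boundary point in the connected set $\U$. In a chart there, take a nearby point $z_1\notin F'$ and a point $z_0\in F'\cap\U$ nearest to $z_1$. The function $\rho(z)=-|z-z_1|^2$ satisfies $\zeta_0:=d\rho(z_0)\ne0$ and $\rho\le\rho(z_0)$ on $F'$ near $z_0$. Pick $w_0\in p^{-1}(z_0)$ with $x_0=q(w_0)\in F$. Then
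\begin{equation}\label{e:max}
\rho\circ p\le\rho(z_0)\qquad\text{on }q^{-1}(F)\text{, near }w_0 .
\end{equation}
In particular, the restriction of $\rho\circ p$ to the fiber $q^{-1}(x_0)$ has a local maximum at $w_0$. So $p^*\zeta_0$ annihilates $\ker dq$, and $p^*\zeta_0=q^*\xi_0$ for some $\xi_0\ne0$. Thus $(w_0,\zeta_0,\xi_0)\in\Cc$.

Let $\varsigma$ be a local section of $q$ with $\varsigma(x_0)=w_0$. The function $\rho\circ p\circ\varsigma$ has differential $\xi_0$ at $x_0$. By~\eqref{e:max}, $(x_0,\xi_0)$ is an exterior normal of $F$. It is detected because of the Bolker condition, which is a contradiction.
\end{proof}

\section{Optimality of the logarithmic rate}

\subsection{Counting wave packets}
For $\alpha=(x,\xi)\in\R^{2n}$, set
\[
\phi_\alpha(y)=(\lambda/\pi)^{n/4}e^{i\lambda(y-x)\cdot\xi-\lambda|y-x|^2/2},\qquad d\mathsf m=(\lambda/2\pi)^n\,d\alpha .
\]
Recall that $|\langle\phi_\alpha,\phi_\beta\rangle|=e^{-\lambda|\alpha-\beta|^2/4}$ and $\int\langle v,\phi_\alpha\rangle\phi_\alpha\,d\mathsf m=v$. For a bounded open set $\Omega\subset\R^{2n}$, the operator
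\[
A_\Omega v=\int_\Omega\langle v,\phi_\alpha\rangle\phi_\alpha\,d\mathsf m
\]
is of trace class, and $0\le A_\Omega\le1$. Let $E_\Omega$ be the span of its eigenvectors with eigenvalue at least $1/2$.

\begin{lemma}\label{l:count}
\begin{itemize}
\item[(i)] We have $\dim E_\Omega=(\lambda/2\pi)^n(|\Omega|+o(1))$ as $\lambda\to\infty$.
\item[(ii)] Every unit vector $v\in E_\Omega$ can be written $v=\int_\Omega h(\alpha)\phi_\alpha\,d\mathsf m$ with $\int_\Omega|h|\,d\mathsf m\le C\lambda^{n/2}$. Moreover $\|v\|_{H^s}\le C_s\lambda^s$.
\item[(iii)] If $g$ is orthogonal to $E_\Omega$, then $\|g\|^2\le2\int_{\R^{2n}\setminus\Omega}|\langle g,\phi_\beta\rangle|^2\,d\mathsf m$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) is the classical comparison of two traces, due to Landau. We have $\tr A_\Omega=\mathsf m(\Omega)$ and, by dominated convergence,
\[
\tr A_\Omega^2=\iint_{\Omega\times\Omega}e^{-\lambda|\alpha-\beta|^2/2}\,d\mathsf m\,d\mathsf m=\mathsf m(\Omega)+o(\lambda^n).
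\]
Since $|\mathbf 1_{[1/2,1]}(t)-t|\le2t(1-t)$ on $[0,1]$, it follows that $|\dim E_\Omega-\tr A_\Omega|\le2\tr(A_\Omega-A_\Omega^2)=o(\lambda^n)$.

For (ii), write $v=A_\Omega v'$ with $\|v'\|\le2$, and apply the Cauchy--Schwarz inequality to $h(\alpha)=\langle v',\phi_\alpha\rangle$. The Fourier transform of $\phi_\alpha$ is a Gaussian of width $\sqrt\lambda$ centered at $\lambda\xi$. For $C$ large, the part of $v$ with frequencies above $C\lambda$ is therefore exponentially small in every $H^s$. This gives the Sobolev bound.

Item (iii) says that $\langle(1-A_\Omega)g,g\rangle\ge\|g\|^2/2$ on the orthogonal complement of $E_\Omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:optimal}}
We work in a chart of $X$ contained in $O$, not necessarily connected, with a cutoff $\chi$ supported in it.

\medskip\noindent\textbf{A pointwise bound.}
Consider a compact set of pairs $(z,\alpha)$, $\alpha=(x,\xi)$, such that $\xi\ne0$, $\chi=1$ near $x$, and $\alpha$ is not conormal to $\Sigma_z$. On this set,
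\begin{equation}\label{e:pointwise}
|R(\chi\phi_\alpha)(z)|\le Ce^{-c\lambda}.
\end{equation}
It suffices to prove this near one such pair. As $(p,q)$ is a proper immersion, only finitely many points $w$ satisfy $p(w)=z$ and $q(w)=x$. Away from them the integrand is exponentially small, uniformly for nearby pairs. Near each of them, take coordinates on $Z$ in which $p$ is a projection. The phase $\varphi=(q-x)\cdot\xi$ is not stationary along the fiber, and Lemma~\ref{l:phase} applies with $\psi=|q-x|^2/2$ and $L=1$.

In case (a), let $\alpha$ be the invisible covector. By~\eqref{e:pointwise} for $z\in\overline\U$, the normalized function $\chi\phi_\alpha$ has the required properties.

\medskip\noindent\textbf{The geometry in case (b).}
The Liouville forms of $T^*\G$ and $T^*X$ have the same pullback to $\Cc$, and $\dim\Cc=2n$. So $\mathsf S=\pi_L\circ\pi_R^{-1}$ is a local symplectic diffeomorphism, and it preserves volume. By assumption, $\mathsf S(\alpha_1)=\mathsf S(\alpha_2)$ for two distinct covectors over $O$. We take the chart of $X$ to contain both base points.

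Let $\Omega'$ be a small ball around $\mathsf S(\alpha_1)$, in coordinates induced by a chart of $\G$. Let $\Omega$ be the union of its two preimages near $\alpha_1$ and $\alpha_2$. Then $|\Omega|=2|\Omega'|$ and $\mathsf S(\overline\Omega)=\overline{\Omega'}$. Choose a slightly larger concentric ball $\Omega''$ with $|\Omega''|<|\Omega|$, and let $B$ be its projection to $\G$. Take $\chi=1$ near the projection of $\overline\Omega$. Let $\chi_1$ be a cutoff in the chart of $\G$, equal to $1$ near a compact neighborhood $B_1$ of $\overline B$.

Since $\pi_R$ is injective, a covector $\alpha\in\overline\Omega$ is conormal to $\Sigma_z$ only if $z\in B$. Hence
\begin{equation}\label{e:outside}
|R(\chi\phi_\alpha)(z)|\le Ce^{-c\lambda},\qquad\alpha\in\overline\Omega,\quad z\in(\overline\U\cup\supp\chi_1)\setminus B .
\end{equation}

\noindent\textbf{Localization of the image.}
Put $g_\alpha=\chi_1R(\chi\phi_\alpha)$. We claim that
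\begin{equation}\label{e:kernel}
|\langle g_\alpha,\phi_\beta\rangle|\le Ce^{-c\lambda},\qquad\alpha\in\overline\Omega,\quad\beta=(z,\zeta)\notin\Omega'' .
\end{equation}
If $z\notin B_1$, then $\phi_\beta$ is exponentially small on $B$, and~\eqref{e:kernel} follows from~\eqref{e:outside}. If $z\in B_1$, the scalar product is $(\lambda/\pi)^{n/2}$ times the integral over $Z$ of $e^{\lambda(iL\varphi-\psi)}(\chi\circ q)(\chi_1\circ p)$ against an analytic density. Here $L=(1+|\zeta|^2)^{1/2}$, $(\xi',\zeta')=(\xi,\zeta)/L$, and
\[
\varphi=(q-x)\cdot\xi'-(p-z)\cdot\zeta',\qquad\psi=\tfrac12|q-x|^2+\tfrac12|p-z|^2 .
\]
The parameters $(x,z,\xi',\zeta')$ range over a set with compact closure, and the points added in the closure satisfy $\xi'=0$, $|\zeta'|=1$. For each parameter in the closure, $\psi$ has finitely many zeros, near which both cutoffs equal $1$. At these zeros $d\varphi=q^*\xi'-p^*\zeta'$ does not vanish. For the added points, this is because $p$ is a submersion. For the others, $d\varphi=0$ would give $\beta=\mathsf S(\alpha)\in\Omega''$. Lemma~\ref{l:phase} and compactness now prove~\eqref{e:kernel}.

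The functions $g_\alpha$ have a fixed compact support, and their $C^1$ norms grow at most polynomially in $\lambda$. The same is therefore true of
\[
\int|\beta|^2|\langle g_\alpha,\phi_\beta\rangle|^2d\mathsf m=\|yg_\alpha\|^2+\lambda^{-2}\|\nabla g_\alpha\|^2+\frac n\lambda\|g_\alpha\|^2 .
\]
We use this for $|\beta|\ge e^{\delta\lambda}$ and~\eqref{e:kernel} for $|\beta|\le e^{\delta\lambda}$, with $\delta>0$ small. This gives
\begin{equation}\label{e:tail}
\int_{\R^{2n}\setminus\Omega''}|\langle g_\alpha,\phi_\beta\rangle|^2\,d\mathsf m\le Ce^{-c\lambda},\qquad\alpha\in\overline\Omega .
\end{equation}

\noindent\textbf{Conclusion.}
For large $\lambda$ we have $\dim E_\Omega>\dim E_{\Omega''}$, by Lemma~\ref{l:count}(i). So there is a unit vector $v\in E_\Omega$ such that $g=\chi_1R(\chi v)$ is orthogonal to $E_{\Omega''}$. By Lemma~\ref{l:count}(ii) and Minkowski's inequality, \eqref{e:outside} and~\eqref{e:tail} remain true with $v$ and $g$ in place of $\phi_\alpha$ and $g_\alpha$. Lemma~\ref{l:count}(iii) then gives $\|g\|\le Ce^{-c\lambda}$, and hence
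\[
\|R(\chi v)\|_{L^2(\U)}\le Ce^{-c\lambda}.
\]
Finally, Lemma~\ref{l:count}(ii) shows that $\|(1-\chi)v\|\le Ce^{-c\lambda}$ and $\|\chi v\|_{H^s}\le C_s\lambda^s$. We take for $f_\lambda$ the normalization of $\chi v$.\qed

\section{Applications}

\subsection{The $k$-plane transform}

\begin{proof}[Proof of Theorem~\ref{t:planes}]
Let $\G$ be the manifold of affine $k$-planes, of dimension $(k+1)(n-k)\ge n$, and let $Z=\{(\Sigma,x):x\in\Sigma\}$. The assumptions of Definition~\ref{d:radon} hold. A tangent vector to $\G$ at $\Sigma$ is an affine map $J$ from $\Sigma$ to its normal space. A point of $\Cc$ consists of $\Sigma$, a point $x\in\Sigma$ and a nonzero normal vector $\xi$, and the corresponding covector on $\G$ is $\zeta(J)=\xi\cdot J(x)$.

Constant maps $J$ recover $\xi$ from $\zeta$, and linear ones then recover $x$, by smooth formulas. Thus $\pi_L$ is an injective immersion. Theorem~\ref{t:bolker}, with $\omega=\emptyset$, gives~\eqref{e:log}. The lower bound is Theorem~\ref{t:optimal}(a).
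\end{proof}

\subsection{The geodesic X-ray transform}

\begin{proof}[Proof of Theorem~\ref{t:xray}]
Let $X$ be the interior of $M$ and $Z=SX$, with $q$ the projection to $X$. Let $\G$ be the manifold of strictly inward unit vectors at the boundary, and let $p(w)$ be the initial vector of the maximal geodesic through $w$. By strict convexity and non-trapping, this geodesic meets the boundary transversally at both ends. So $p$ is an analytic submersion. The map $(p,q)$ is an immersion, and it is proper because $q$ is. Thus $I_a$ is an analytic Radon transform. For $f$ supported in $K_0$, the function $I_af$ vanishes outside the compact set $p(q^{-1}(K_0))$. We may therefore take for $\U$ a relatively compact open neighborhood of this set.

Here $\Cc$ is the set of triples $(x,v,\xi)$ with $|v|=1$, $\xi\ne0$ and $\xi(v)=0$, and $\pi_R$ is a two-sheeted covering of $T^*X\setminus0$. Since $\pi_L$ and $\pi_R$ pull back the symplectic forms to the same form, $\pi_L$ is a local diffeomorphism.

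\medskip\noindent\emph{Upper bound.}
By the theorem of Betel\'u, Gulliver and Littman~\cite{BGL} (see also~\cite[Section~2]{PSUZ}), a compact non-trapping surface with strictly convex boundary carries a smooth function $\rho$ with positive definite Hessian. Let $F$ be given by Theorem~\ref{t:general}, with $\omega=\emptyset$. Suppose that $F$ is not empty, and let $x_0$ maximize $\rho$ on $F$.

If $d\rho(x_0)\ne0$, then $\xi_0=d\rho(x_0)$ is an exterior normal of $F$. Otherwise $x_0$ is a strict local minimum of $\rho$, hence an isolated point of $F$, and any $\xi_0\ne0$ is an exterior normal. Let $\gamma$ be a geodesic with $\gamma(0)=x_0$ and $\xi_0(\dot\gamma(0))=0$. The function $\rho\circ\gamma$ is strictly convex and has a critical point at $0$, so $\gamma(t)\notin F$ for $t\ne0$. The normal $(x_0,\xi_0)$ is therefore detected, which is a contradiction. Hence $F$ is empty, and~\eqref{e:main} holds on $K_0$.

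\medskip\noindent\emph{Lower bound.}
Let $a=1$. Reversing the direction of geodesics defines free analytic involutions of $Z$ and $\G$, which preserve $I_1f$. We pass to the quotients. Then $\pi_R$ becomes a diffeomorphism onto $T^*X\setminus0$.

Identify $T_\gamma\G$ with the two-dimensional space of normal Jacobi fields along $\gamma$. A nonzero conormal $\xi$ at $\gamma(t)$ corresponds to the covector $J\mapsto\xi(J(t))$, whose kernel is the line of fields that vanish at $t$. If $\gamma(t_1)$ and $\gamma(t_2)$ are conjugate, the two kernels coincide, as observed in~\cite{MSU}. After rescaling one conormal, we obtain two distinct points of $\Cc$ with the same image under $\pi_L$. Theorem~\ref{t:optimal}(b) applies, with $O$ the interior of $K_0$.
\end{proof}

\appendix
\section{An elementary lemma on oscillatory integrals}

\begin{lemma}\label{l:phase}
Let $\varphi,\psi,b$ be analytic functions of $(y,\sigma)$ near $(0,\sigma_0)\in\R^d\times\R^{d'}$, with $\varphi$ and $\psi$ real. Assume that $\psi\ge0$, that $\psi(y,\sigma_0)>0$ for $y\ne0$, and that $d_y\varphi(0,\sigma_0)\ne0$. For every small enough ball $B$ centered at $0$, there are $C,c>0$ such that
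\[
\Big|\int_Be^{\lambda(iL\varphi-\psi)}\,b\,dy\Big|\le Ce^{-c\lambda}
\]
for all $\lambda\ge1$, $L\ge1$ and $\sigma$ in a fixed neighborhood of $\sigma_0$.
\end{lemma}

\begin{proof}
Choose $e\in\R^d$ with $e\cdot\nabla_y\varphi\ge1$ on $B$, for $\sigma$ near $\sigma_0$. Let $\theta\in C_0^\infty(B;[0,1])$ with $\theta(0)=1$. By Stokes' formula, we may replace $y$ by $\tilde y=y+i\eps\theta(y)e$ for small $\eps>0$. Taylor's formula gives
\[
\Im\varphi(\tilde y,\sigma)\ge\eps\theta-C\eps^2\theta^2,\qquad\Re\psi(\tilde y,\sigma)\ge\psi(y,\sigma)-C\eps^2\theta^2 .
\]
For a fixed small $\eps$ and all $L\ge1$, it follows that
\[
\Re(\psi-iL\varphi)(\tilde y,\sigma)\ge\psi(y,\sigma)+\eps\theta(y)/2 .
\]
The right-hand side has a positive minimum on $\overline B$ when $\sigma=\sigma_0$, and hence a positive lower bound for $\sigma$ close to $\sigma_0$.
\end{proof}

\end{document}
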